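\documentclass[a4paper, 11pt]{amsart}
\usepackage[scale=0.74,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bB}{\mathbf{B}}
\begin{document}
\title[WANDERING OF THE LONG-RANGE DIRECTED POLYMER]{WANDERING SCALE OF THE LONG-RANGE DIRECTED POLYMER MODEL IN STRONG DISORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the directed polymer on $\Z^{d+1}$ whose step distribution decays like $|x|^{-d-\alpha}$. We prove that whenever the free energy is negative, the endpoint of the polymer of length $N$ satisfies
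\begin{equation*}
|S_N|=\exp\big(N^{1/2+o(1)}\big).
\end{equation*}
The exponent $1/2$ does not depend on $d\geq1$, $\alpha>0$, the law of the environment or the temperature. For the Cauchy polymer on $\Z^{1+1}$ the result holds at every $\beta>0$. We also show that forbidding steps longer than $R$ lowers the free energy by $(\log R)^{-2+o(1)}$, and that the growth rate of the fractional moments has a transition with critical exponent $2$.
\end{abstract}
\maketitle

\section{Introduction}
A basic question about a directed polymer is how far it travels once the disorder dominates. This paper answers it for the long-range model, in which the steps of the walk have a power-law tail. That model was introduced in \cite{Com07} and studied further in \cite{Wei16,Wei18,Bat18,JL25}. For directed polymers in general, see \cite{Com17}.

\subsection{The model}\label{s101}
Let $d\geq1$ and $\alpha>0$. Under $\mathbf{P}$, let $S=(S_n)_{n\geq0}$ be a random walk on $\Z^d$ started at $0$, whose step distribution $J(x):=\mathbf{P}(S_1=x)$ satisfies
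\begin{equation}\label{e101}
J(x)=\Big(1+O\Big(\frac1{\log|x|}\Big)\Big)J_0(x)\quad\mbox{as}~|x|\to\infty,\qquad J_0(x):=\frac{\mathsf{c}(x/|x|)}{|x|^{d+\alpha}},
\end{equation}
where $\mathsf{c}$ is a positive Lipschitz function on the unit sphere. We assume no symmetry or centering. The case $d=\alpha=1$ is the Cauchy polymer, and for $\alpha>2$ the steps have finite variance.

Under $\P$, the environment $\omega=(\omega_{n,x})_{n\geq0,x\in\Z^d}$ is an i.i.d.\ family with mean $0$ and variance $1$, such that $\lambda(\beta):=\log\E[e^{\beta\omega_{n,x}}]$ is finite for all $\beta\in\R$. For $\beta>0$, the polymer measure and the partition function are
\begin{equation*}
\frac{\mathrm{d}\mathbf{P}^\omega_{N,\beta}}{\mathrm{d}\mathbf{P}}(S):=\frac{1}{Z^\omega_{N,\beta}}\exp\Big(\beta\sum_{n=1}^N\omega_{n,S_n}\Big),\qquad Z^\omega_{N,\beta}:=\mathbf{E}\Big[\exp\Big(\beta\sum_{n=1}^N\omega_{n,S_n}\Big)\Big].
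\end{equation*}
The martingale $\hat Z^\omega_{N,\beta}:=e^{-N\lambda(\beta)}Z^\omega_{N,\beta}$ either has a positive limit (\textit{weak disorder}) or tends to $0$ (\textit{strong disorder}). The \textit{free energy} is the almost sure, non-random limit
\begin{equation*}
p(\beta):=\lim_{N\to\infty}\frac1N\log\hat Z^\omega_{N,\beta}\leq0.
\end{equation*}
For $d=1$, Wei showed that $p(\beta)<0$ for all $\beta>0$ when $\alpha\in(1,2]$ \cite{Wei16} and, under a centering condition, when $\alpha=1$ \cite{Wei18}. Junk and Lacoin have since settled the phase diagram in general.

\begin{theorem}[{\cite[Section 2]{JL25}}]\label{t101}
There exists $\beta_c\in[0,\infty]$ such that weak disorder holds for $\beta<\beta_c$, and $p(\beta)<0$ if and only if $\beta>\beta_c$. If the difference of two independent copies of $S$ is recurrent, then $\beta_c=0$.
\end{theorem}

In weak disorder, the limit theorems of \cite{Com07,Wei16} give the polymer the same scale as the free walk. For $\beta>\beta_c$ its endpoint distribution is known to have macroscopic atoms \cite{Wei16,Bat18}, and it is believed that these lie far beyond that scale \cite{Wei16,Wei18}. The best result in this direction that we know of in the literature is \cite[Theorem 1.18]{Wei16}. It states that for $d=1$, $\alpha>1$, a symmetric walk and a Gaussian environment, $\max_{n\leq N}|S_n|$ is at least of order $N/(\log N)^2$. Whether long-range polymers form a universality class of their own was asked in \cite{CSZ17}.

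Our purpose is to identify the wandering scale, from above and from below, for every $\beta>\beta_c$.

\subsection{Main results}
Our main theorem says that the scale is a stretched exponential.

\begin{theorem}\label{t102}
For the model of Subsection \ref{s101}, assume that $p(\beta)<0$. Then there exists $C<\infty$ such that, $\P$-almost surely,
\begin{equation}\label{e102}
\lim_{N\to\infty}\mathbf{P}^\omega_{N,\beta}\Big(\frac{\sqrt N}{(\log N)^{C}}\leq\log|S_N|\leq\max_{n\leq N}\log|S_n|\leq\sqrt N(\log N)^{C}\Big)=1.
\end{equation}
\end{theorem}

Together with Theorem \ref{t101}, this gives:

\begin{corollary}\label{c103}
Property \eqref{e102} holds for every $\beta>\beta_c$. In particular, it holds for every $\beta>0$ if $d=1$ and $\alpha\geq1$, or if $d=2$ and $\alpha\geq2$.
\end{corollary}

Thus in $d=1$ a power-law tail, however light, replaces the Kardar--Parisi--Zhang scale $N^{2/3}$ by $\exp(N^{1/2+o(1)})$. If $d\geq3$, $\alpha>2$, the walk is centered and $\omega$ is unbounded above, then the polymer is diffusive at small $\beta$ and $\beta_c<\infty$ \cite{Com07}. The model then has a transition from diffusive to superdiffusive behavior, of which an example is asked for in \cite[Section 1]{JL25}.

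Two further critical exponents lie behind Theorem \ref{t102}. Let $p_R(\beta)$ be the free energy obtained by keeping in $\hat Z^\omega_{N,\beta}$ only the paths whose steps have length at most $R$. Set
\begin{equation}\label{e103}
\theta:=\frac{d}{d+\alpha},\qquad\Lambda(q):=\lim_{N\to\infty}\frac1N\log\E[(\hat Z^\omega_{N,\beta})^q]-qp(\beta),\quad q\in(0,1].
\end{equation}

\begin{theorem}\label{t104}
Assume that $p(\beta)<0$. There exists $C<\infty$ such that, for all large $R$,
\begin{equation}\label{e104}
\frac{(\log\log R)^{-C}}{(\log R)^2}\leq p(\beta)-p_R(\beta)\leq\frac{(\log\log R)^{C}}{(\log R)^2}.
\end{equation}
Moreover, $\Lambda(\theta)=0$ and, for all small $\epsilon>0$,
\begin{equation}\label{e105}
\epsilon^2|\log\epsilon|^{-C}\leq\Lambda(\theta+\epsilon)\leq\epsilon^2|\log\epsilon|^{C}.
\end{equation}
\end{theorem}

\subsection{Organization and discussion}
In Section \ref{s200} we deduce both theorems from two bounds on fractional moments. These are proved in Section \ref{s300} by induction on scales. The three ingredients of the induction are proved in Sections \ref{s400}, \ref{s500} and \ref{s600}.

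The exponent $1/2$ arises as follows. Measure a step $x$ by its \textit{size}, roughly $d\log|x|$. The measure $J^\theta$ gives the same mass to each unit interval of sizes, so in the $\theta$-th moment the sizes of the long steps are weighted by Lebesgue measure. Between two long steps, the polymer collects a gain from an exceptional region of the environment. A sequence of long steps matters only if it does better than a single direct step, and this confines the sizes to a polytope determined by the gains. We compute the Laplace transform of that polytope exactly (Lemma \ref{l302}). Apart from one factor due to the largest step, it is that of a sum of \textit{independent centered} uniform variables. Sizes therefore scale like the square root of time. Since the formula holds for every sequence of gains, we never need to identify their law, and this is why the proof works down to $\beta_c$.

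Several ideas come from earlier work. The submultiplicativity of point-to-point fractional moments is from \cite{CV06}. Lemma \ref{l401}, on large gains in logarithmic time, is analogous to an estimate in \cite{JL25}. The merging rule in Section \ref{s500} is that of the coalescence equation of Derrida and Retaux \cite{DR14}; see also \cite{CDDS20,HMP20,DS26}. The transition in \eqref{e105} resembles freezing on trees \cite{DS88}, and \eqref{e104} has the form of the Brunet--Derrida correction \cite{BD97,BG10}. Our proofs of Theorems \ref{t102} and \ref{t104} use no results from these papers.

We do not know whether the logarithmic factors in \eqref{e102} can be removed, and we do not address the uniqueness of the favorite corridor. Assumption \eqref{e101} excludes a non-trivial slowly varying factor. Such a factor would destroy the exact formula, and we expect that it can change the exponent.

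\section{Proof of Theorem \ref{t102} and Theorem \ref{t104}}\label{s200}
Throughout, $c$ and $C$ are positive constants that depend only on $J$, $\beta$ and the law of $\omega$, and may change from line to line. We use the inequality $(\sum x_i)^q\leq\sum x_i^q$, for $x_i\geq0$ and $q\leq1$, without comment.

The \textit{size} of $x\in\R^d$ is $\kappa(x):=\max\{0,-\theta\log J_0(x)\}$, with $\kappa(0):=0$. Then $e^{\kappa(x)}$ is comparable to $(1+|x|)^d$, and $J^\theta\leq Ce^{-\kappa}$. We fix an integer $K_0\geq2$ such that $J$ charges some step of size at most $K_0$.

By Jensen's inequality (see \eqref{e201}), $\E[(Z^\omega_{n,\beta})^\theta]$ is supermultiplicative, so we can set
\begin{equation*}
F:=\lim_{n\to\infty}\frac1{\theta n}\log\E[(Z^\omega_{n,\beta})^\theta],\qquad\eta_{t,x}:=e^{\beta\omega_{t,x}-F}.
\end{equation*}
A path $\pi=(x_s,\dots,x_t)$ has weight $w(\pi):=\prod_{u=s}^t\eta_{u,x_u}\prod_{u=s+1}^tJ(x_u-x_{u-1})$. For $K\in[K_0,\infty]$, let $W^K_{s,t}(B,B')$ be the total weight of the paths with $x_s\in B$, $x_t\in B'$ and all steps of size at most $K$. We write $*$ for $\Z^d$ and $W^K_n$ for $W^K_{1,n}$, and we omit $K$ when $K=\infty$. Let
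\begin{equation*}
\bar Z^K_n:=W^K_{0,n}(0,*)/\eta_{0,0},\qquad\mbox{so that}\quad\bar Z_n=e^{-nF}Z^\omega_{n,\beta}.
\end{equation*}
Reversing the order of the steps shows that $W^K_n(B,y)$ has the law of $W^K_n(0,y-B)$.

For $q\in[\theta/2,1]$ define
\begin{equation*}
h^K_n(q):=\E[W^K_n(0,*)^q],\qquad a^K_n(q):=\sum_{y\in\Z^d}\E[W^K_n(0,y)^q].
\end{equation*}
Jensen's inequality for the endpoint distribution at time $t$ gives, for finite $B$,
\begin{equation}\label{e201}
\E[W^K_{t+n-1}(B,*)^q]\geq\E[W^K_t(B,*)^q]\,h^K_n(q)/h_1(q).
\end{equation}
Hence $\E[(\bar Z^K_n)^q]=h^K_{n+1}/h_1$ is supermultiplicative, and
\begin{equation*}
\Lambda_K(q):=\lim_{n\to\infty}\frac1n\log\E[(\bar Z^K_n)^q]=\sup_{n\geq1}\frac1n\log\E[(\bar Z^K_n)^q].
\end{equation*}
These functions are convex and uniformly bounded, hence uniformly Lipschitz near $\theta$. The ratio $\Lambda_K(q)/q$ is non-decreasing in $q$, and $\Lambda_K$ increases to $\Lambda_\infty$ as $K\to\infty$. By the choice of $F$, $\Lambda_\infty(\theta)=0$. We write $\Lambda:=\Lambda_\infty$, which agrees with \eqref{e103} by Lemma \ref{l204} below, and
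\begin{equation*}
q_\sigma:=\theta(1+\sigma).
\end{equation*}
The heart of the paper is the following estimate.

\begin{proposition}\label{p201}
If $p(\beta)<0$, there exists $C_1$ such that, for small $\sigma>0$ and large $K$,
\begin{equation*}
\Lambda(q_\sigma)\leq\sigma^2|\log\sigma|^{C_1}\qquad\mbox{and}\qquad\Lambda_K(\theta)\leq-K^{-2}(\log K)^{-C_1}.
\end{equation*}
\end{proposition}

We postpone its proof. We first establish three lemmas, which hold for all $\beta$, and then deduce the theorems.

\begin{lemma}\label{l202}
\textup{(i)} Suppose that $q\geq\theta(1-1/K)$ and that $K_q:=\min\{K,1/(q-\theta)_+\}$ is finite. Then
\begin{equation}\label{e202}
h^K_n(q)\leq Ce^{n\Lambda_K(q)}\qquad\mbox{and}\qquad ce^{n\Lambda_K(q)}\leq a^K_n(q)\leq Cn^CK_q\,h^K_n(q).
\end{equation}
\textup{(ii)} If $\sigma>0$ and $q=q_\sigma\leq1$, then
\begin{equation}\label{e203}
\sum_y\E[(W_n(0,y)-W^K_n(0,y))^{q}]\leq Cn^C\sigma^{-3}e^{-\sigma K+n\Lambda(q)}.
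\end{equation}
\textup{(iii)} If $\Lambda(q)\leq0$, then $\P(\sup_n\bar Z_n>u)\leq u^{-q}$ and $\P(\sup_nW_n(0,*)>u)\leq Cu^{-q}$.
\end{lemma}

\begin{proof}
(i) The first bound is supermultiplicativity. The sequence $a^K_{n+1}/h_1$ is submultiplicative and $a^K_n\geq h^K_n$, which gives the second. A path from $0$ to $y$ with $n\geq2$ vertices has a step of length at least $|y|/n$, so
\begin{equation*}
W^K_n(0,y)\leq\frac{Cn^{d+\alpha}}{(1+|y|)^{d+\alpha}}\sum_{t=1}^{n-1}W^K_{1,t}(0,*)W^K_{t+1,n}(*,y).
\end{equation*}
We take $q$-th moments, use $h^K_th^K_{n-t}\leq Ch^K_n$, and sum over $|y|\leq Cne^{K/d}$.

(ii) We cut the path at a step of size larger than $K$, apply (i) to the two parts, and use $\sum_{\kappa(x)>K}J(x)^q\leq C\sigma^{-1}e^{-\sigma K}$.

(iii) Let $\tau$ be the first time that $\bar Z_n>u$, and let $g_n:=\E[\bar Z_n^q]$. As in \eqref{e201}, we have $g_n\geq\sum_{t\leq n}\E[\bar Z_t^q;\tau=t]g_{n-t}$. For $z\in(0,1)$ the series $\sum g_nz^n$ is finite and positive, so $\E[\bar Z_\tau^qz^\tau;\tau<\infty]\leq1$. Letting $z\uparrow1$ gives the first bound. The second follows by multiplying by an independent copy of $\eta$.
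\end{proof}

For $K<\infty$, let $Q(T,K):=[-r,r]^d\cap\Z^d$, where $r:=\lceil C_0Te^{K/d}\rceil$ and $C_0$ is so large that $T$ steps of size at most $K$ cover a distance less than $r$. Such paths, started from different translates of $Q(T,K)$ by $5r\Z^d$, see independent environments. The \textit{level} of a path with at least one step is the least integer $k\geq K_0$ that bounds the sizes of all its steps. A path of level $k$ has a step $x$ with $J(x)^\theta\leq Ce^{-k}$, which we call a \textit{top step}.

\begin{lemma}\label{l203}
\textup{(i)} Let $Q=Q(T,K)$, $\mathcal T\subset\{1,\dots,T\}$ and $Y:=\max_{t\in\mathcal T}W^K_t(Q,*)$. Then
\begin{equation*}
\P\Big(\max_{t\in\mathcal T}\bar Z_t\leq u\Big)\leq\exp\Big(1-\frac{c\,\E[Y^\theta]}{|Q|u^\theta}\Big).
\end{equation*}
\textup{(ii)} For integers $n\geq2$ and $K\geq K_0$, there exists $k\in[K_0,K]$ such that $Q=Q(n,k)$ satisfies
\begin{equation*}
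\E[W^k_n(Q,*)^\theta]\geq\frac{c|Q|}{n^{d+1}K}\,h^K_n(\theta).
\end{equation*}
\end{lemma}

\begin{proof}
(i) By \eqref{e101}, there are translates $Q_1,Q_2,\dots$ of $Q$ that carry independent copies $Y_j$ of $Y$, and such that $J^\theta\geq c/(j|Q|)$ on $Q_j$. Sending the first step into $Q_j$ gives $\max_{\mathcal T}\bar Z_t^\theta\geq cY_j^\theta/(j|Q|)$. So the probability is at most $\exp(-\sum_{j\geq1}\P(cY^\theta>j|Q|u^\theta))$, and it remains to compare the sum with an integral.

(ii) Cutting at a top step, we have
\begin{equation*}
W^K_n(0,*)\leq C\sum_{k=K_0}^K\sum_{t=1}^{n-1}e^{-k/\theta}\,W^k_{1,t}(0,*)\,W^k_{t+1,n}(Q(n,k),*).
\end{equation*}
By \eqref{e201}, $h^K_n(\theta)\leq Cn\sum_ke^{-k}\E[W^k_n(Q(n,k),*)^\theta]$. Finally, $|Q(n,k)|\leq Cn^de^k$.
\end{proof}

\begin{lemma}\label{l204}
For large $n$, $\P(\bar Z_n\leq n^{-C})\leq e^{-n}$. Moreover, $F=\lambda(\beta)+p(\beta)$.
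\end{lemma}

\begin{proof}
Take $\sigma=1/n$ and $K=n^2$, so that $0\leq\Lambda(q_\sigma)\leq C/n$. By \eqref{e202} and \eqref{e203}, $h^K_n(q_\sigma)\geq n^{-C}$. Since $h^K_n(1)\leq C^n$, H\"older's inequality between the exponents $\theta$ and $1$ gives $h^K_n(\theta)\geq n^{-C}$. The first claim now follows from the two parts of Lemma \ref{l203}. Together with Lemma \ref{l202}(iii) at $q=\theta$, it shows that $n^{-1}\log\bar Z_n\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t102}]
Let $K_+:=\sqrt N(\log N)^{C_1+3}$ and $K_-:=\sqrt N(\log N)^{-C_1-1}$. Let $Y_1$, $Y_2$, $Y_3$ be the contributions to $\bar Z_N$ of, respectively, the paths
\begin{enumerate}
\item with a step of size larger than $K_+$;
\item with no step of size larger than $K_-$;
\item with a step of size larger than $K_-$ and with $\kappa(S_N)\leq K_-/2$.
\end{enumerate}
All other paths satisfy the inequalities in \eqref{e102} for a suitable $C$.

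Take $\sigma=N^{-1/2}$. By \eqref{e203}, \eqref{e202} and Proposition \ref{p201}, both $\E[Y_1^{q_\sigma}]$ and $\E[Y_2^\theta]$ are at most $Ce^{-(\log N)^2}$. For $Y_3$ we cut at the long step. Each of the at most $Ce^{K_-/2}$ endpoints contributes at most $Ce^{-K_-}\sum_th_t(\theta)h_{N+1-t}(\theta)$, so $\E[Y_3^\theta]\leq CNe^{-K_-/2}$. Since
\begin{equation*}
Y_i/\bar Z_N\leq\mathbbm1_{\{\bar Z_N\leq N^{-C}\}}+(N^CY_i)^q\quad\mbox{for any}~q\in(0,1],
\end{equation*}
Lemma \ref{l204} gives $\E[Y_i/\bar Z_N]\leq Ce^{-c(\log N)^2}$. This is summable in $N$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t104}]
A cutoff on lengths at $R$ lies between two cutoffs on sizes at $d\log R\pm C$. So for \eqref{e104} it suffices to estimate $f_K:=\lim_nn^{-1}\E[\log\bar Z^K_n]$. By Jensen's inequality $f_K\leq\Lambda_K(\theta)/\theta$, and Proposition \ref{p201} gives the lower bound in \eqref{e104}.

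Next, choose $N=\lfloor K^2(\log K)^{-C}\rfloor$ with $C$ so large that $K_+\leq K$. The previous proof shows that $\bar Z^K_N\geq N^{-C}$ with probability at least $1-N^{-2}$. Keeping a single path shows that $(\log\bar Z^K_N)_-$ has $L^2$ norm at most $CN$. By superadditivity, $f_K\geq N^{-1}\E[\log\bar Z^K_N]\geq-C(\log N)/N$, which is the upper bound in \eqref{e104}.

The upper bound in \eqref{e105} is in Proposition \ref{p201}. For the lower bound, take $n=\lceil\sigma^{-3}\rceil$ and $K=C\sigma^{-1}|\log\sigma|$ with $C$ large. By \eqref{e202} and \eqref{e203}, $a^K_n(q_\sigma)\geq c$, and hence $\Lambda_K(q_\sigma)\geq-C\sigma^3|\log\sigma|$. By convexity and Proposition \ref{p201},
\begin{equation*}
\Lambda(q_{2\sigma})\geq\Lambda_K(q_{2\sigma})\geq2\Lambda_K(q_\sigma)-\Lambda_K(\theta)\geq\sigma^2|\log\sigma|^{-C}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Proposition \ref{p201}}\label{s300}
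From now on $p(\beta)<0$. We need three ingredients. The first is a rough bound that starts the induction. It is the only place where the assumption $p(\beta)<0$ is used.

\begin{proposition}\label{p301}
There exists $A_0\geq1$ such that $\Lambda_K(\theta)\leq-K^{-A_0}$ for all large $K$.
\end{proposition}

The second is deterministic. For $\zeta=(\zeta_1,\dots,\zeta_m)\in(0,\infty)^m$, let $\cP(\zeta)$ be the set of $k=(k_0,\dots,k_m)\in[0,\infty)^{m+1}$ such that
\begin{equation}\label{e301}
\sum_{l=i}^jk_l-\max_{i\leq l\leq j}k_l\leq\sum_{l=i+1}^j\zeta_l\qquad\mbox{for all}~0\leq i<j\leq m.
\end{equation}
For $\sigma\geq0$ and $u\in(0,\infty]$, set
\begin{equation*}
V^u_\sigma(\zeta):=\int_{\cP(\zeta)\cap[0,u]^{m+1}}e^{\sigma(\sum\zeta_l-\sum k_l)}\,\mathrm dk,\qquad\Pi(\zeta):=\prod_{l=1}^m2\zeta_l,\qquad|\zeta|^2:=\sum_{l=1}^m\zeta_l^2.
\end{equation*}

\begin{lemma}\label{l302}
For $\sigma>0$ and $4\leq u<\infty$,
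\begin{gather}
V^\infty_\sigma(\zeta)=\frac{\Pi(\zeta)}\sigma\prod_{l=1}^m\frac{\sinh(\sigma\zeta_l)}{\sigma\zeta_l},\qquad V^u_\sigma(\zeta)\geq\big(1-e^{-\sigma(u-\sum\zeta_l)}\big)V^\infty_\sigma(\zeta),\label{e302}\\
\Pi(\zeta)\,e^{-C|\zeta|^2/u^2}\leq V^u_0(\zeta)\leq u\,\Pi(\zeta)\prod_{l=1}^m\frac{\tanh(\zeta_l/u)}{\zeta_l/u}.\label{e303}
\end{gather}
\end{lemma}

The third compares the polymer with these volumes. We fix $A:=2A_0+10$. For a large parameter $L$, we set
\begin{equation*}
b:=(\log L)^2,\qquad G(\zeta):=\exp\Big(\frac{b^4}L\,\#\Big\{l:\zeta_l\geq\frac L{2b}\Big\}\Big).
\end{equation*}
Note that $e^{-cb}$ is smaller than any power of $L$. We write $\zeta\leq H$ if $\zeta_l\leq H$ for all $l$.

\begin{proposition}\label{p303}
For large $L$ there are measures $\nu_{\ell,t}$ on $\bigcup_{m=1}^t(0,\infty)^m$, indexed by integers $\ell\in[L,2L]$ and $t\in[1,L^A]$, with the following properties.

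\textup{(i)} If $5L\leq K\leq L^{3A}$ and $0\leq\sigma\leq1/L$, then
\begin{equation}\label{e304}
\int V^{K/2}_\sigma\,\mathrm d\nu_{\ell,t}\leq L^Ce^{t\Lambda_K(q_\sigma)}.
\end{equation}

\textup{(ii)} Let $\sigma_0\in[L^{-A},1/L]$ satisfy $\Lambda_{2L}(q_{\sigma_0})\leq0$, and put $H:=b/\sigma_0$. Let $K\in[5L,\infty]$ and $\sigma\in[0,\sigma_0/2]$ satisfy $\min\{K,1/\sigma\}\leq L^A$, and let $\rho\geq\Lambda_{2L}(q_\sigma)$. Suppose that
\begin{equation}\label{e305}
\int_{\zeta\leq H}G\,V^K_\sigma\,\mathrm d\nu_{\ell,t}\leq L^{C'}e^{t\rho}\qquad\mbox{for all}~\ell,t.
\end{equation}
Then, with $C$ and the threshold on $L$ depending also on $C'$,
\begin{equation}\label{e306}
e^{n\Lambda_K(q_\sigma)}\leq L^Ce^{n\rho}+e^{-cb}\qquad\mbox{for all}~n\leq L^A.
\end{equation}
\end{proposition}

The measures $\nu_{\ell,t}$ do not depend on $K$ or $\sigma$. We can therefore pass from one scale to the next by H\"older's inequality, without knowing anything more about them.

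\begin{proof}[Proof of Proposition \ref{p201}]
Let $U:=L^{3A}$. If $\zeta\leq H$ and $m\leq L^A$, then $\sum\zeta_l\leq U/4$. So \eqref{e303} and \eqref{e304}, with $K=U$ and $\sigma=0$, give
\begin{equation}\label{e307}
\int_{\zeta\leq H}\Pi\,\mathrm d\nu_{\ell,t}\leq L^C.
\end{equation}
Put $M:=L^{4/3}$ and $\Sigma(\zeta):=\sum_l\min\{\zeta_l^2/M^2,1\}$. Then $\log G\leq4b^6M^2L^{-3}\,\Sigma$, and $b^6M^2L^{-3}\to0$. Also $\tanh(x)/x\leq e^{-c\min\{x^2,1\}}$. Hence
\begin{equation}\label{e308}
G\leq e^{o(1)\Sigma}\qquad\mbox{and}\qquad V^M_0\leq M\,\Pi\,e^{-c\Sigma}.
\end{equation}
Note also that if $\rho\geq0$, then \eqref{e306} with $n=\lfloor L^A\rfloor$ yields
\begin{equation}\label{e309}
\Lambda_K(q_\sigma)\leq\rho+CL^{-A}\log L.
\end{equation}

\textbf{Step 1: we may take $\sigma_0=c_2/L$ for a constant $c_2\in(0,1]$.} Let
\begin{equation*}
\tau(K):=\min\{x\geq K:\Lambda_K(q_{1/x})\leq0\}.
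\end{equation*}
By Proposition \ref{p301} and the Lipschitz bound, $\tau(K)\leq CK^{A_0}$. Take $\sigma_0=1/\tau(2L)$ and $\sigma=c_1/\max\{M,H\}$, so that $\sigma^2|\zeta|^2\leq c_1^2\Sigma$ when $\zeta\leq H$. We use the Cauchy--Schwarz inequality, \eqref{e302}, \eqref{e308} and $\sinh(x)/x\leq e^{x^2/6}$. If $c_1$ is a small constant, we get for $\zeta\leq H$
\begin{equation*}
G\,V^M_\sigma\leq G\,(V^M_0V^\infty_{2\sigma})^{1/2}\leq L^C\,\Pi.
\end{equation*}
By \eqref{e307}, condition \eqref{e305} holds with $K=M$ and $\rho=0$. So $\Lambda_M(q_\sigma)\leq M^{-A_0}$ by \eqref{e309}. Convexity and Proposition \ref{p301} give $\Lambda_M(q_{\sigma/2})\leq0$. We have shown that, for all large $M$,
\begin{equation*}
\tau(M)\leq C\max\{M,(\log M)^2\,\tau(2M^{3/4})\}.
\end{equation*}
Thus a bound $\tau(M)=O(M^a)$ improves to $\tau(M)=O(M^{\max\{1,4a/5\}})$. After finitely many iterations $\tau(M)\leq CM$, as required. From now on $\sigma_0=c_2/L$, so $H=bL/c_2\leq M$ and $\Sigma=|\zeta|^2/M^2$ for $\zeta\leq H$.

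\textbf{Step 2: the bound on $\Lambda_K(\theta)$.} Let $\gamma:=c(L/M)^2$ with $c$ small. By \eqref{e308} and the lower bound in \eqref{e303}, for $\zeta\leq H$,
\begin{equation*}
G\,V^M_0\leq M\,\Pi^{1-\gamma}\big(V_0^{5L/2}\big)^\gamma.
\end{equation*}
By H\"older's inequality, \eqref{e307} and \eqref{e304}, condition \eqref{e305} holds with $K=M$, $\sigma=0$ and $\rho=\gamma\Lambda_{5L}(\theta)\geq\Lambda_{2L}(\theta)$. Here $\rho\leq-L^{-A_0-1}$ by Proposition \ref{p301}. We may thus take $n=\lceil2(C+1)|\rho|^{-1}\log L\rceil$ in \eqref{e306}, whose right-hand side is then at most $e^{n\rho/2}$. So $\Lambda_M(\theta)\leq\rho/2$. In terms of $E(K):=-K^2\Lambda_K(\theta)$, this reads
\begin{equation*}
E(M)\geq c\,E(5M^{3/4}).
\end{equation*}
After $O(\log\log M)$ iterations we reach a fixed compact range of large arguments, on which $E$ is bounded below by Proposition \ref{p301}. Hence $E(M)\geq(\log M)^{-C}$.

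\textbf{Step 3: the bound on $\Lambda(q_\sigma)$.} Take $\sigma=1/M$, $\sigma_1=1/H$ and $\gamma:=8\sigma^2/\sigma_1^2<1$. We have $\sinh(x)/x\geq e^{x^2/8}$ on $(0,1]$. So by \eqref{e302} and \eqref{e308}, for $\zeta\leq H$,
\begin{equation*}
G\,V^\infty_\sigma\leq M\,\Pi\,e^{\sigma^2|\zeta|^2}\leq M\,\Pi^{1-\gamma}\big(V^{U/2}_{\sigma_1}\big)^\gamma.
\end{equation*}
As before, \eqref{e305} holds with $K=\infty$ and $\rho=\gamma\Lambda(q_{\sigma_1})\geq0$. By \eqref{e309}, the function $g(\sigma):=1+\sigma^{-2}\Lambda(q_\sigma)$ satisfies $g(\sigma)\leq8g(\sigma_1)$, where $\sigma_1\geq\sigma^{4/5}$. Iterating $O(\log|\log\sigma|)$ times gives $g(\sigma)\leq|\log\sigma|^C$.
\end{proof}

\section{Proof of Proposition \ref{p301}}\label{s400}
The idea is that a partition function cannot stay close to its maximum for long, because each such time offers a fresh chance to exceed the maximum. This forces $\sum_{n\leq T}a^K_n$ to be much smaller than $T$.

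Let $\theta_c:=\max\{q\in[\theta,1]:\Lambda(q)\leq0\}$. The maximum exists since $\Lambda$ is a supremum of continuous functions, and $\Lambda=0$ on $[\theta,\theta_c]$. By Lemma \ref{l204}, $\Lambda(1)=-p(\beta)>0$, so $\theta_c<1$. We fix $q'\in(\theta_c,1)$ with $(d+1)(1-\theta_c/q')<1/20$. In this section $K$ is a large integer, which is no loss of generality, and
\begin{equation*}
\theta_c(1-1/K)\leq q\leq\theta_c,\qquad K^2\leq T\leq e^K.
\end{equation*}

\begin{lemma}\label{l401}
There exists $K'<\infty$ such that $\P(\max_{t\leq C\log u}\bar Z^{K'}_t>u)\geq cu^{-q'}$ for all $u\geq2$.
\end{lemma}

\begin{proof}
Choose $K'$ with $\Lambda_{K'}(q')>0$. Only $O(r^d)$ endpoints can be reached in $r$ steps. So for some fixed $r$ and $C_2$, the variable $\xi:=\min\{C_2,\max_yW^{K'}_{0,r}(0,y)/\eta_{0,0}\}$ satisfies $\E[\xi^{q'}]>1$. Restarting from the maximizing point gives i.i.d.\ copies $\xi_i$ with $\bar Z^{K'}_{ir}\geq\xi_1\cdots\xi_i$.

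Under the law tilted by $\xi^{q'}/\E[\xi^{q'}]$, the variable $\log\xi$ has positive mean and finite variance. So with tilted probability at least $1/2$, the product exceeds $u$ for some $i\leq C\log u$. At the first such $i$ it is at most $C_2u$, and the density of the original law with respect to the tilted one is at least $(C_2u)^{-q'}$.
\end{proof}

\begin{lemma}\label{l402}
Let $B_0\subset\Z^d$ have diameter at most $e^{3K}$, and let $\mathcal B$ be a family of at most $CT^d$ disjoint subsets of $\Z^d$. Then
\begin{equation*}
\sum_{t\leq T}\sum_{B\in\mathcal B}\E[W^K_t(B_0,B)^q]\leq CK^{d+2}T^{1/20}\,\E\Big[\max_{t\leq2T}W^K_t(B_0,*)^q\Big].
\end{equation*}
\end{lemma}

\begin{proof}
Write $f(t,x):=W^K_t(B_0,x)$ and $Y:=\max_{t\leq2T}W^K_t(B_0,*)$. We claim that for every $u>0$,
\begin{equation}\label{e401}
\E\Big[\sum_{t\leq T}\sum_x(f(t,x)/u)^{q'};\,u/2<Y\leq u\Big]\leq CK^{d+2}\,\P(Y>u/2).
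\end{equation}
At most $e^{CK}$ points $(t,x)$ can be reached. So for some $j_0\leq CK$, those with $f\leq2^{-j_0}u$ contribute at most $1$ to the sum.

Fix $1\leq j\leq j_0$. Call $(t,x)$ a \textit{seed} if $t\leq T$ and $2^{-j}u<f(t,x)\leq2^{1-j}u$. A seed \textit{succeeds} if the copy of $\bar Z^{K'}$ started from it exceeds $2^j$ within $r:=\lceil CK\rceil\leq T$ steps. By Lemma \ref{l401} this has probability $\varrho\geq c2^{-jq'}$, and it implies $Y>u$.

Split space-time into $CK^{d+1}$ residue classes, modulo $r$ in time and modulo a large multiple of $r$ in space. Consider one class, with successive times $t_i$, and let $n_i$ be its number of seeds at time $t_i$. Given the environment up to time $t_i$, these seeds succeed independently, and the outcomes of the earlier seeds of the class are known. Let $E_i$ be the event that no earlier seed of the class succeeds. Since $n\varrho(1-\varrho)^n\leq1-(1-\varrho)^n$,
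\begin{equation*}
\E\Big[\sum_in_i;\,Y\leq u\Big]\leq\sum_i\E[n_i(1-\varrho)^{n_i};E_i]\leq\frac1\varrho\sum_i\E[1-(1-\varrho)^{n_i};E_i]\leq\frac{\P(Y>u)}\varrho.
\end{equation*}
Summing over the classes and over $j$ proves \eqref{e401}.

Now $\sum_BW^K_t(B_0,B)^{q'}\leq\sum_xf(t,x)^{q'}$, and there are at most $CT^{d+1}$ pairs $(t,B)$. By H\"older's inequality and \eqref{e401},
\begin{equation*}
\E\Big[\sum_{t,B}W^K_t(B_0,B)^q;\,u/2<Y\leq u\Big]\leq CK^{d+2}T^{(d+1)(1-q/q')}u^q\,\P(Y>u/2).
\end{equation*}
It remains to sum over $u\in2^\Z$.
\end{proof}

\begin{lemma}\label{l403}
We have $\displaystyle\sum_{n=2}^Ta^K_n(q)\leq CK^{2d+5}T^{1/10}\,\E\Big[\max_{t\leq2T}W^K_t(0,*)^q\Big]^2$.
\end{lemma}

\begin{proof}
Let $\mathcal B_k$ be a partition of $\Z^d$ into cubes of side $\lceil e^{k/d}\rceil$. For $B\in\mathcal B_k$, let $B^+$ be the set of points that can be reached from $B$ by a step of size at most $k$. Cutting at a top step,
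\begin{equation*}
W^K_n(0,y)\leq C\sum_{k=K_0}^K\sum_{t=1}^{n-1}\sum_{B\in\mathcal B_k}e^{-k/\theta}\,W^k_{1,t}(0,B)\,W^k_{t+1,n}(B^+,y).
\end{equation*}
Each $B'\in\mathcal B_k$ meets $y-B^+$ for at most $Ce^k$ values of $y$. Hence, by reversal,
\begin{equation*}
\sum_y\E[W^k_s(B^+,y)^q]\leq Ce^k\sum_{B'\in\mathcal B_k}\E[W^k_s(0,B')^q].
\end{equation*}
Since $e^{k-kq/\theta}\leq e$, we obtain
\begin{equation*}
\sum_{n=2}^Ta^K_n(q)\leq C\sum_{k=K_0}^K\Big(\sum_{t\leq T}\sum_{B\in\mathcal B_k}\E[W^k_t(0,B)^q]\Big)^2.
\end{equation*}
For each $k$, at most $CT^d$ cubes contribute. We bound $W^k$ by $W^K$ on these cubes and apply Lemma \ref{l402}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p301}]
First take $q=\theta_c(1-1/K)$ and $T_1:=K^{4d+14}$. By Lemma \ref{l202}(iii) at the exponent $\theta_c$, we have $\E[\sup_tW_t(0,*)^q]\leq CK$. Lemma \ref{l403} then gives $\sum_{n=2}^{T_1}a^K_n(q)\leq CT_1^{3/5}$. By \eqref{e202},
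\begin{equation}\label{e402}
\Lambda_K(q)\leq-1/T_1.
\end{equation}
If $\theta_c>\theta$, then $\Lambda(q)=0$, and \eqref{e202} and \eqref{e203} give $a^K_n(q)\geq c$ for all $n\leq T_1$. This is a contradiction, so $\theta_c=\theta$ and $q=\theta(1-1/K)$.

It remains to pass from $q$ to $\theta$. Let $t_1:=K^2T_1$ and $T:=K^{A_0}\geq t_1$, and suppose that $\Lambda_K(\theta)>-1/T$. The exponents $C$ below do not depend on $A_0$. By \eqref{e202} and Lemma \ref{l203}(ii), there exists $k\leq K$ such that $Q:=Q(t_1,k)$ and $Y:=W^k_{t_1}(Q,*)$ satisfy $\E[Y^\theta]\geq|Q|K^{-C}$. On the other hand, $\E[Y^q]\leq C|Q|e^{-K^2}$ by \eqref{e402}. Let $E:=\{Y^\theta>e^{K^2}\}$. Off $E$ we have $Y^\theta\leq e^KY^q$, so
\begin{equation*}
\E[Y^\theta;E]\geq|Q|K^{-C}\qquad\mbox{and}\qquad\P(E)\leq C|Q|e^{-K^2}.
\end{equation*}
The cube $Q':=Q(6T,K)$ has at most $e^{2K}$ points. It contains at least $c|Q'|/|Q|$ disjoint translates of $Q$ that carry independent copies of $Y$. Restricting to the event that $E$ occurs for exactly one of them gives $\E[W^K_{t_1}(Q',*)^\theta]\geq|Q'|K^{-C}$. By \eqref{e201} and Lemma \ref{l402},
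\begin{equation*}
\sum_{n\leq2T}h^K_n(\theta)\leq\frac{K^C}{|Q'|}\sum_{t\leq3T}\E[W^K_t(Q',*)^\theta]\leq\frac{K^CT^{1/20}}{|Q'|}\,\E\Big[\max_{t\leq6T}W^K_t(Q',*)^\theta\Big].
\end{equation*}
The last expectation is at most $C|Q'|$. This follows from Lemma \ref{l203}(i), because $\P(\sup_t\bar Z_t\leq2^{1/\theta})\geq1/2$ by Lemma \ref{l202}(iii). Hence $\E[\max_{t\leq2T}W^K_t(0,*)^\theta]\leq K^CT^{1/20}$. Now \eqref{e202} and Lemma \ref{l403}, at the exponent $\theta$, give
\begin{equation*}
cT\leq\sum_{n=2}^Ta^K_n(\theta)\leq K^CT^{1/5}.
\end{equation*}
If $A_0$ is large enough, this is false for all large $K$.
\end{proof}

\section{Proof of Lemma \ref{l302}}\label{s500}
We argue by induction on $m$, with $\cP(\emptyset):=[0,\infty)$ for $m=0$. For $0<i<m$, let $T_i\zeta$ be obtained by replacing $\zeta_i,\zeta_{i+1}$ by their sum. Let $T_0$ delete $\zeta_1$ and let $T_m$ delete $\zeta_m$. We write $\zeta-s:=(\zeta_l-s)_l$.

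Suppose that $k_i=s$ is the smallest coordinate of $k$. The constraints on adjacent pairs force $s\leq\min\zeta$. Subtracting $s$ from all coordinates of $k$ and $\zeta$ preserves \eqref{e301} and makes $k_i=0$. After this, the constraints on intervals with endpoint $i$ are redundant. The others say that $k$, with $k_i$ deleted, belongs to $\cP(T_i(\zeta-s))$. Therefore
\begin{equation}\label{e501}
V^u_\sigma(\zeta)=\int_0^{u\wedge\min\zeta}e^{-\sigma s}\sum_{i=0}^me_i(\zeta-s)\,V^{u-s}_\sigma(T_i(\zeta-s))\,\mathrm ds,
\end{equation}
where $e_0(\zeta):=e^{\sigma\zeta_1}$, $e_m(\zeta):=e^{\sigma\zeta_m}$, and $e_i:=1$ otherwise.

\begin{proof}[Proof of \eqref{e302}]
Let $\phi(x):=2\sinh(\sigma x)/\sigma$ and $\Phi(\zeta):=\sigma^{-1}\prod\phi(\zeta_l)$. We have
\begin{equation*}
\frac{\phi(x+y)}{\phi(x)\phi(y)}=\frac\sigma2(\coth\sigma x+\coth\sigma y),\qquad\frac{e^{\sigma x}}{\phi(x)}=\frac\sigma2(\coth\sigma x+1).
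\end{equation*}
Hence $\sum_ie_i\cdot\Phi\circ T_i=(\sigma+\sum_l\partial_l)\Phi$. By the induction hypothesis, the integrand in \eqref{e501} for $u=\infty$ is $-\frac{\mathrm d}{\mathrm ds}[e^{-\sigma s}\Phi(\zeta-s)]$. Since $\Phi(\zeta-\min\zeta)=0$, we get $V^\infty_\sigma=\Phi$.

For the inequality, note that the second largest coordinate of $k$ is at most $\sum\zeta_l$, and that \eqref{e301} does not involve the value of the largest one. Under the normalized weight, the gap between the two is therefore exponential with parameter $\sigma$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{e303}]
We prove it for all $u>0$. Let $t_l:=\tanh(\zeta_l/u)$, $\Phi(\zeta,u):=u\prod2ut_l$ and $\psi(t):=1/t-t+t^2/2$. For $t=\tanh x$, the power series of $\operatorname{artanh}$ gives $x(1-t^2)/t\leq1-2t^2/3$. It follows that
\begin{equation*}
u\Big(\partial_u+\sum_l\partial_l\Big)\log\Phi\geq1+\sum_l\psi(t_l).
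\end{equation*}
For $0<i<m$, with $t=t_i$ and $t'=t_{i+1}$,
\begin{equation*}
\frac{u\,\Phi(T_i\zeta,u)}{\Phi(\zeta,u)}=\frac{t+t'}{2tt'(1+tt')}=\frac12\Big(\frac1t+\frac1{t'}-t-t'+tt'\frac{t+t'}{1+tt'}\Big)\leq\frac{\psi(t)+\psi(t')}2.
\end{equation*}
For $i=0$ this ratio is $1/(2t_1)\leq(\psi(t_1)+1)/2$, and likewise for $i=m$. Hence $\sum_i\Phi(T_i\zeta,u)\leq(\partial_u+\sum_l\partial_l)\Phi$. By the induction hypothesis, the integrand in \eqref{e501} for $\sigma=0$ is at most $-\frac{\mathrm d}{\mathrm ds}\Phi(\zeta-s,u-s)$. So $V^u_0\leq\Phi$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{e303}]
Let $\cP'(\zeta)$ be the part of $\cP(\zeta)$ where the two largest coordinates differ by at most $1$, with $\cP'(\emptyset):=[0,1]$. Its volume satisfies \eqref{e501} with $\sigma=0$ and $u=\infty$. Since $\sum_i\Pi\circ T_i=\sum_l\partial_l\Pi$, this volume is $\Pi(\zeta)$.

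Let $k$ be uniform on $\cP'(\zeta)$, with expectation $\mathsf E$. Removing its coordinates in increasing order, as above, defines a Markov process $\zeta(s)$. Its coordinates decrease at unit speed, and it jumps to $T_i\zeta$ at rate
\begin{equation*}
\frac{\Pi(T_i\zeta)}{\Pi(\zeta)}=\frac1{2\zeta_i}+\frac1{2\zeta_{i+1}},\qquad\mbox{where}~\zeta_0=\zeta_{m+1}:=\infty.
\end{equation*}
At time $s$ it has $m(s)=(\#\{l:k_l>s\}-1)_+$ coordinates.

A merger increases $|\zeta|^2$ by $2\zeta_i\zeta_{i+1}$. So the jumps increase $|\zeta|^2$ at mean rate at most $2\sum\zeta_l$, which is the rate at which the drift decreases it. Hence $\mathsf E|\zeta(s)|^2\leq|\zeta|^2$. Let $f(s):=\mathsf E\sum_l\zeta_l(s)$. By the Cauchy--Schwarz inequality, $f$ decreases at rate at least $\mathsf E\,m(s)\geq f(s)^2/|\zeta|^2$. Therefore $f(s)\leq|\zeta|^2/s$ and, since $m(s)$ is non-increasing,
\begin{equation*}
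\mathsf E\,m(s)\leq2f(s/2)/s\leq4|\zeta|^2/s^2.
\end{equation*}
On $\cP'(\zeta)$ we have $\#\{l:k_l>s\}\leq2m(s-1)$. So $\mathsf E\,\#\{l:k_l>s\}\leq C|\zeta|^2/s^2$ for $s\geq2$.

Finally, let $\chi(x):=x$ for $x\leq u/2$ and $\chi(x):=u-u^2/(4x)$ for $x>u/2$. Then $\chi(x)\leq\min\{x,u\}$. Decreasing coordinates preserves \eqref{e301}, so $\chi$ maps $\cP'(\zeta)$ injectively into $\cP(\zeta)\cap[0,u]^{m+1}$. By Jensen's inequality,
\begin{equation*}
\frac{V^u_0(\zeta)}{\Pi(\zeta)}\geq\mathsf E\prod_l\chi'(k_l)\geq\exp\Big(-2\int_{u/2}^\infty\mathsf E\,\#\{l:k_l>s\}\frac{\mathrm ds}s\Big)\geq e^{-C|\zeta|^2/u^2}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Proposition \ref{p303}}\label{s600}
Fix an integer $\ell\in[L,2L]$. A step is \textit{short} if its size is at most $\ell$. We tile $\R^d$ by congruent cubes of odd side length, called \textit{boxes}, whose centers are lattice points and whose volume is $e^v$ with $v\in[\ell+b,\ell+b+1]$.

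We record two consequences of \eqref{e101}. If $\kappa(z)\geq v+b-2$ and $|z'-z|\leq Ce^{v/d}$, then
\begin{equation}\label{e601}
|\kappa(z')-\kappa(z)|\leq Ce^{-b/d},\qquad\mbox{and}\qquad J(z')^\theta=e^{-\kappa(z)+O(1/L)}\quad\mbox{if}~z'\in\Z^d.
\end{equation}
Also, $J_0^{-\theta}$ is homogeneous of degree $d$. So there exists $c_*>0$ such that, for $f\geq0$ vanishing at $0$,
\begin{equation}\label{e602}
\int_{\R^d}f(\kappa(z))e^{-\kappa(z)}\,\mathrm dz=c_*\int_0^\infty f(k)\,\mathrm dk.
\end{equation}

For a box $B$ and an integer time interval $I$, let $X_B(I)$ be the total weight of the paths on $I$ that stay in $B$ and have only short steps. We call $D_B(I):=\theta\log X_B(I)$ the \textit{gain}. By \eqref{e202},
\begin{equation}\label{e603}
\E[X_B(I)^q]\leq Ce^v\qquad\mbox{whenever}~q\geq\theta~\mbox{and}~\Lambda_{2L}(q)\leq0.
\end{equation}
Let $\bB=(B_1,\dots,B_m)$ be a sequence of boxes, and let $I=(I_1,\dots,I_m)$ be a partition of $\{1,\dots,t\}$ into consecutive non-empty intervals. We write
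\begin{equation*}
X(I):=\prod_{l=1}^mX_{B_l}(I_l),\qquad\cZ:=\sum_IX(I),\qquad D_l:=D_{B_l}(I_l),\qquad\zeta_l:=D_l-v-2b.
\end{equation*}
If the boxes are distinct, the joint law of these variables depends on $\bB$ only through $m$. Using this law, we define $\nu_{\ell,t}$ by
\begin{equation}\label{e604}
\int f\,\mathrm d\nu_{\ell,t}:=\sum_{m=1}^t\big(c_*e^{-v-b/L}\big)^m\sum_I\E\big[X(I)\,\cZ^{\theta-1}f(\zeta);\,\min\zeta>0\big].
\end{equation}

A \textit{chain} of type $(\bB,I)$ from $x$ to $y$ is a path that is at $x$ at time $0$, at $y$ at time $t+1$, and that stays in $B_l$ and makes only short steps during each $I_l$. We use the same word for its translates in time. Let $\kappa_0,\dots,\kappa_m$ be the sizes of the successive differences between $x$, the centers of $B_1,\dots,B_m$, and $y$. We only consider chains with all $\kappa_l\geq v+b-1$. Let $\Gamma_{\bB,I}$ be the total weight of the chains of this type, without the factors $\eta$ at the two ends, and let $\Gamma_\bB:=\sum_I\Gamma_{\bB,I}$. By \eqref{e601},
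\begin{equation}\label{e605}
\Gamma_{\bB,I}=e^{O(m/L)}e^{-\sum\kappa_l/\theta}X(I),\qquad\Gamma_\bB=e^{O(m/L)}e^{-\sum\kappa_l/\theta}\cZ.
\end{equation}
The advantage of a part of the chain over a single step is measured by
\begin{equation*}
s_{ij}:=\sum_{l=i+1}^jD_l-\sum_{l=i}^j\kappa_l+\max_{i\leq l\leq j}\kappa_l,\qquad0\leq i<j\leq m.
\end{equation*}

Sums over $(\bB,y)$ are turned into integrals as follows. Given $z=(z_0,\dots,z_m)\in(\R^d)^{m+1}$, start from $x$ and add $z_0,z_1,\dots$ in turn. After each addition round to the center of the box, except after the last one, where we round to the nearest lattice point. Each $(\bB,y)$ has a preimage of volume $e^{vm}$ under this \textit{rounding map}, and on this preimage $|\kappa(z_l)-\kappa_l|\leq Ce^{-b/d}$.

\subsection{Proof of Proposition \ref{p303}(i)}
Write $q=q_\sigma$, take $x=0$, and fix $y$. We only consider sequences $\bB$ of distinct boxes with all $\kappa_l\in[v+b-1,K-1]$. We say that $(\bB,I)$ is
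\begin{itemize}
\item \textit{strong} if $s_{ij}\geq b(j-i)/2$ for all $i<j$, which implies $D_l\geq v+b$ for all $l$;
\item \textit{clean} if $D_{B_l}(I')<v+b$ for every $l$ and every interval $I'\subset\{1,\dots,t\}$ disjoint from $I_l$.
\end{itemize}
Let $E_\bB$ be the event that no strong pair uses a box outside $\bB$.

At most one $\bB$ both satisfies $E_\bB$ and has a strong clean partition. Indeed, suppose that $(\bB,I)$ and $(\bB',I')$ are two such pairs with $\bB\neq\bB'$. They use the same set of boxes, so two boxes are visited in opposite orders. For at least one of these two boxes, its intervals in $I$ and in $I'$ are disjoint, and this contradicts cleanness. Consequently,
\begin{equation}\label{e606}
\Big(\frac{W^K_{0,t+1}(0,y)}{\eta_{0,0}\,\eta_{t+1,y}}\Big)^q\geq\sum_\bB\mathbbm1_{E_\bB}\,\Gamma_\bB^q\sum_{I~\text{strong, clean}}\frac{X(I)}{\cZ}.
\end{equation}

We first remove $\mathbbm1_{E_\bB}$. If $E_\bB$ fails, some strong pair has a maximal run of $u\geq1$ boxes outside $\bB$. This run joins two points among $0$, $y$ and the centers of $\bB$. Its gains and sizes satisfy $\sum D-\sum\kappa+\max\kappa\geq bu/2$. We bound the probability that such a run exists by Markov's inequality and \eqref{e603} with $q=\theta$. Once the two ends and the index of the largest step are fixed, the other $u$ steps determine the boxes, and the sum of $e^{-\kappa}$ over each of these steps is at most $CKe^{-v}$. So, given the environment in the boxes of $\bB$, the event $E_\bB$ fails with probability at most
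\begin{equation*}
(t+2)^2\sum_{u\geq1}(u+1)\,t^{u+1}(CK)^ue^{-bu/2}\leq\tfrac12.
\end{equation*}

Next we use $\cZ^{q-1}\geq\cZ^{\theta-1}e^{\sigma\sum D_l}$, and we condition on the environment in $\bigcup_lI_l\times B_l$. This determines $X(I)$, the $D_l$, and whether $(\bB,I)$ is strong. By \eqref{e603}, the pair is clean with conditional probability at least $1-Ct^3e^{-b}\geq1/2$. Both this event and $\cZ^{\theta-1}$ are decreasing in the remaining variables. By the Harris inequality, dropping cleanness costs at most another factor $2$. Summing \eqref{e606} over $y$ and using \eqref{e605}, we obtain
\begin{equation}\label{e607}
a^K_{t+2}(q)\geq c\sum_me^{-Cm/L}\sum_I\E\Big[X(I)\cZ^{\theta-1}e^{\sigma\sum D_l}\sum_{\bB,y}e^{-(1+\sigma)\sum\kappa_l}\mathbbm1_{\{\text{strong}\}}\Big].
\end{equation}
Here we have realized $X(I)$, $\cZ$ and the $D_l$ on one fixed sequence of $m$ distinct boxes.

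It remains to bound the inner sum for given $\zeta$. Fix $k\in\cP(\zeta)\cap[0,K/2]^{m+1}$. Draw $z_0,\dots,z_m$ independently, where $z_l$ has density $c_*^{-1}e^{-\kappa(z)}$ on the set $\{0\leq\kappa(z)-(v+b+k_l)\leq1\}$; see \eqref{e602}. These densities are at most $Ce^{-v-b}$, so the rounding map gives distinct boxes with probability at least $1-Cm^2e^{-b}\geq1/2$. The sizes $\kappa_l$ lie in the allowed range since $K\geq5L$. By \eqref{e301}, $s_{ij}\geq(b-2)(j-i)$, so the pair is strong. We now integrate over $k$, noting that a given $z$ can arise only from a set of $k$ of volume at most $1$. This gives
\begin{equation*}
\sum_{\bB,y}e^{-(1+\sigma)\sum\kappa_l}\mathbbm1_{\{\text{strong}\}}\geq c\,e^{-Cm/L}(c_*e^{-v})^me^{-\sigma(m+1)(v+b)}\int_{\cP(\zeta)\cap[0,K/2]^{m+1}}e^{-\sigma\sum k_l}\,\mathrm dk.
\end{equation*}
We insert this in \eqref{e607}. Since $D_l\geq\zeta_l+v+b$ and $\sigma(v+b)\leq3$, we get $a^K_{t+2}(q)\geq c\int V^{K/2}_\sigma\mathrm d\nu_{\ell,t}$. Now \eqref{e304} follows from \eqref{e202}.\qed

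\subsection{Proof of Proposition \ref{p303}(ii)}
Write $q=q_\sigma$ and $\Lambda_+:=\max\{\Lambda_K(q),0\}$. We consider paths $\pi=(x_1,\dots,x_n)$ with $x_1=0$ and steps of size at most $K$. The \textit{mass} of a possibly random set $\mathcal S$ of such paths is
\begin{equation}\label{e608}
\E\sum_{\pi\in\mathcal S}w(\pi)\,W^K_n(0,x_n)^{q-1}\leq\sum_y\E\Big[\Big(\sum_{\pi\in\mathcal S,\,x_n=y}w(\pi)\Big)^q\Big],
\end{equation}
where the left-hand side is the definition. Mass is additive, and the total mass is $a^K_n(q)\leq L^Ce^{n\Lambda_+}$. We call $\mathcal S$ \textit{negligible} if its mass is at most $e^{-cb+n\Lambda_+}$. Since $a^K_n(q)\geq ce^{n\Lambda_K(q)}$, it suffices to show that the mass outside a negligible set is at most $L^Ce^{n\rho}$.

\textbf{Step 1: choice of $\ell$.} Let $\cN(k)$ be the number of steps of $\pi$ of size larger than $k$. For every path there is an integer $\ell\in[L,2L]$ such that
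\begin{equation}\label{e609}
\cN(\ell+L/b)\geq\frac34\,\cN(\ell)\qquad\mbox{and}\qquad\cN(\ell)-\cN(\ell+5b)\leq\frac{Cb^2}L\,\cN(\ell).
\end{equation}
Indeed, $[L,2L]$ contains $\lfloor b/2\rfloor$ consecutive intervals of length $2L/b$. Since $\cN\leq L^A$, across one of them $\cN$ keeps at least $3/4$ of its value. The first half of that interval contains at least $cL/b^2$ disjoint windows $(\ell,\ell+5b]$, and we take the one with the fewest steps.

At the cost of a factor $L+1$, we fix $\ell$ and bound the mass of the paths satisfying \eqref{e609}. We call a step \textit{medium} if its size is in $(\ell,\ell+5b]$, and \textit{long} if it is larger.

\textbf{Step 2: removal of atypical paths.} If the tiling is translated uniformly at random, a given path has a short step between two boxes with probability at most $Cne^{-b/d}$. So we can fix the tiling in such a way that these paths are negligible. In any other path, a run of at least two long steps, separated only by short steps, forms a chain.

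We claim that the paths containing one of the following sub-paths are negligible:
\begin{enumerate}
\item[(a)] a step whose size is within $e^{-b/(2d)}$ of $\ell+5b$ or of $K$;
\item[(b)] a sub-path that contains a long step and has both ends in the same box;
\item[(c)] a chain of two long steps with $D_1>H$;
\item[(d)] a chain of $m+1$ long steps with $s_{0m}<-bm/2$.
\end{enumerate}
Let $R_t(x,y)$ be the total weight, without the two end factors $\eta$, of such sub-paths from $x$ to $y$ in $t$ steps. We cut the path at both ends of the sub-path and use \eqref{e608} and \eqref{e202}. It is then enough to show that
\begin{equation*}
\sup_x\sum_y\E[R_t(x,y)^q]\leq e^{-cb+t\Lambda_+}.
\end{equation*}
Since $\min\{K,1/\sigma\}\leq L^A$, the sum of $e^{-(1+\sigma)\kappa}$ over the possible targets of a long step is at most $L^C$ for lattice points, and at most $L^Ce^{-v}$ for boxes.

For (a), the sum is at most $Ce^{-b/(2d)}$ by \eqref{e601} and \eqref{e602}. For (b), there are $e^v$ choices of $y$, and cutting at the long step gives the bound $Cte^{v-\ell-5b}e^{t\Lambda_+}$. For (c), by \eqref{e605} and \eqref{e603} at the exponent $q_{\sigma_0}$, the sum is at most
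\begin{equation*}
L^Ce^{-v}\,\E[X_B(I)^q;D_B(I)>H]\leq L^Ce^{-(\sigma_0-\sigma)H}\leq L^Ce^{-b/2}.
\end{equation*}
For (d), fix $m$ and the integer $j=\lceil\max\kappa_l\rceil\leq K+2$. There are at most $n_j:=Cn^de^j$ possible endpoints $y$. By \eqref{e605}, each triple $(\bB,I,y)$ as in (d) has $\Gamma_{\bB,I}^q\leq e^{-bm/3-(1+\sigma)j}$. By H\"older's inequality, with sums and maximum over these triples,
\begin{equation*}
\sum_y\Big(\sum_{\bB,I}\Gamma_{\bB,I}\Big)^q\leq n_j^{1-q}\Big(\sum_{\bB,I,y}\Gamma_{\bB,I}\Big)^q\leq\big(n_j\max\Gamma_{\bB,I}^q\big)^{1-q}\Big(\sum_{\bB,I,y}\Gamma_{\bB,I}^q\Big)^q.
\end{equation*}
The intervals $I_l$ are disjoint, so $\E\sum\Gamma_{\bB,I}^q\leq L^{Cm}$ by \eqref{e603}. The expectation of the last display is therefore at most $L^{Cm}e^{-cbm-c\sigma j}$. Summing over $j$ and $m$ proves the claim.

\textbf{Step 3: grouping the paths into classes.} Consider a remaining path, and let $r$ be its number of medium steps. Its \textit{links} are its maximal chains of long steps, together with its other non-short steps. There are at most $2r+1$ links, and they separate the path into segments that have only short steps. By (b), the boxes of each chain are distinct.

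The \textit{class} of the path is obtained by fixing the space-time endpoints of all links and the box sequence of each chain, and letting everything else vary. Its total weight is a product, with a factor $W^\ell$ for each segment, a factor $J$ for each single step and a factor $\Gamma_\bB$ for each chain. By (a) and \eqref{e601}, in every member of the class the non-short steps of the chains are still long and of size at most $K$. So different classes are disjoint, and each has weight at most $W^K_n(0,x_n)$.

Within a class, consider the paths for which some chain has $X(I)<e^{-bm}\cZ$. A chain has at most $n^m$ partitions, so by \eqref{e605} these paths carry a fraction at most $e^{-b/2}$ of the weight of the class. They are therefore negligible. We call the paths that still remain \textit{good}.

For a good path, at least $\cN(\ell)/2-1$ pairs of successive non-short steps have both sizes larger than $\ell+L/b$, by \eqref{e609}. By (d) with $m=1$, the box between such a pair has $\zeta\geq L/(2b)$. Also $br+3b\cN(\ell)/L\leq Cb^3\cN(\ell)/L$ by \eqref{e609}. Hence, for large $L$,
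\begin{equation}\label{e610}
1\leq e^{1-br}\prod_{\text{maximal chains}}G(\zeta)\,e^{-3bm/L}.
\end{equation}

\textbf{Step 4: the mass of the good paths.} In the definition of mass, we replace $W^K_n(0,x_n)$ by the weight of the class. This gives an upper bound since $q<1$. We then insert \eqref{e610}. For fixed times of the links, the expectation factorizes over the segments and the links, and we sum over their endpoints from last to first.

A segment with $t$ vertices contributes at most $a^\ell_t(q)\leq L^Ce^{t\rho}$, since $\rho\geq\Lambda_{2L}(q)$. A single step contributes at most $L^C$. A chain with $t$ inner vertices contributes at most
\begin{equation}\label{e611}
\sum_me^{-3bm/L}\sum_{\bB,y}\sum_I\E\big[\Gamma_{\bB,I}\,\Gamma_\bB^{q-1}\,G(\zeta);\,\mathcal G\big].
\end{equation}
Here the boxes are distinct, $\ell+5b-1\leq\kappa_l\leq K+1$, and $\mathcal G$ is the event that $\zeta\leq H$, $\cZ\leq e^{bm}X(I)$ and $s_{ij}\geq-b(j-i)/2$ for all $i<j$. On $\mathcal G$, by \eqref{e605} and $\sigma\leq1/L$,
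\begin{equation*}
\Gamma_{\bB,I}\,\Gamma_\bB^{q-1}\leq e^{(b+C)m/L}\,X(I)\,\cZ^{\theta-1}\,e^{-\sum\kappa_l}\,e^{\sigma(\sum D_l-\sum\kappa_l)}.
\end{equation*}
We turn the sum over $(\bB,y)$ into an integral by the rounding map, and set $k_l:=\kappa(z_l)-v-3b\in[0,K]$. The conditions on $s_{ij}$ imply that $\min\zeta>0$ and $k\in\cP(\zeta)$. Moreover, $\sum D_l-\sum\kappa_l\leq\sum\zeta_l-\sum k_l$. By \eqref{e602}, \eqref{e604} and \eqref{e305}, the quantity \eqref{e611} is at most
\begin{equation*}
C\int_{\zeta\leq H}G\,V^K_\sigma\,\mathrm d\nu_{\ell,t}\leq L^Ce^{t\rho}.
\end{equation*}

The numbers $t$ of all segments and chains add up to $n$, and there are at most $L^{C(r+1)}$ choices for the times of the links. So the mass of the good paths is at most
\begin{equation*}
\sum_{r\geq0}e^{1-br}L^{C(r+1)}e^{n\rho}\leq L^{2C}e^{n\rho}.
\end{equation*}
This proves \eqref{e306} and completes the proof of Proposition \ref{p303}.\qed

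\end{document}
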